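\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the Golshani--Shelah theorem]{On the Golshani--Shelah theorem for $C_n(\kappa)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Golshani and Shelah which separates the principles $C_n(\kappa)$ and answers a question of Juh\'asz and Kunen. Their transfinite iteration is replaced by a single explicit partial order, and their analysis of isomorphic names by a direct separation argument.
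\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the principles $C(\kappa)$ and $C^s(\kappa)$, and their restrictions $C_n(\kappa)$ and $C^s_n(\kappa)$ to intersections of at most $n$ sets. The subject goes back to Juh\'asz, Soukup and Szentmikl\'ossy \cite{jss}, who proved that $C^s(\kappa)$ holds in suitable Cohen extensions and drew many topological consequences from it. Juh\'asz and Kunen \cite{jk} derived $C^s_2(\aleph_2)$ from their principle $SEP$, and Shelah derived all of $C^s(\kappa)$ from the weaker principle $Princ(\kappa)$; see \cite{bf} and \cite[Section 3]{gs}.

Juh\'asz and Kunen left open whether the strength of these principles grows with $n$. Golshani and Shelah \cite[Theorem 5.2]{gs} proved that it does, for a wide class of filters on $\kappa$. They first add an $n$-uniform hypergraph on $\kappa$ and improve it along an iteration which treats, by bookkeeping, all the $\Delta$-systems of the intermediate models. They then add subsets of $\omega$ whose finite intersections follow the hypergraph, and study the extension through isomorphic names and automorphisms.

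We give a simpler proof of their theorem. The two-step plan, the key property of the hypergraph (Lemma \ref{hypergraph}$(b)$) and the second forcing notion are taken from \cite{gs}. There are two changes. First, it is enough to treat the $\Delta$-systems of the ground model, and this can be done for all of them at once. So we need no iteration, no bookkeeping and no preservation theorem for the $\Delta$-system property, and one amalgamation lemma gives both the chain condition and the existence of edges. Second, we never compare names. We show instead that a small intersection of fewer than $n$ entries of a matrix is always accounted for by supersets taken from one family of size $<\kappa$. This use of separating sets comes from the work of Juh\'asz--Kunen and Shelah mentioned above, and our construction of them is modelled on the familiar interpolation argument for Cohen extensions (see \cite{fks} and \cite[Section 4]{gs}).

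Section 2 contains the definitions and a criterion for the principles to hold. The theorem is proved in Section 3. We assume only the $\Delta$-system lemma and the basic theory of forcing, as in \cite{kunen}. Numbered references to \cite{gs} are to its arXiv version.

\section{On $C^D_k(\kappa,J)$ and separating families}

Throughout, $\kappa$ is regular and uncountable, and filters and ideals are proper. For a filter $D$ on $\kappa$, we write $D^+$ for the family of subsets of $\kappa$ which meet every member of $D$. The next two definitions follow \cite{gs}, except that we display the number of columns.

\begin{definition}\label{principle}
Let $D$ be a filter on $\kappa$, $J$ an ideal on $\omega$, $\mu$ an infinite cardinal and $k<\omega$. The principle $C^D_k(\kappa,\mu,J)$ asserts that every matrix $\langle b_{\alpha,\xi}:\alpha<\kappa,\xi<\mu\rangle$ of subsets of $\omega$ and every $T\subseteq\mu^{\le k}$ satisfy at least one of the following.
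\begin{itemize}
\item[$(\alpha)$] For some $S\in D^+$, we have $\bigcap_{j<|t|}b_{\alpha_j,t(j)}\notin J$ whenever $t\in T$ and the $\alpha_j\in S$ are distinct.
\item[$(\beta)$] For some non-empty $t\in T$ and some $S_0,\dots,S_{|t|-1}\in D^+$, we have $\bigcap_{j<|t|}b_{\alpha_j,t(j)}\in J$ whenever the $\alpha_j\in S_j$ are distinct.
\end{itemize}
We omit $\mu$ when $\mu=\aleph_0$.
\end{definition}

With $\mu=\aleph_0$ and $J=\{\emptyset\}$, the club filter gives $C^s_k(\kappa)$ and the co-bounded filter gives $C_k(\kappa)$. In \cite{gs} the set $T$ is required to be a tree. Our results hold under either convention, since we prove the positive statements for all $T$ and our counterexamples use trees.

\begin{definition}
A sequence $\langle w_\alpha:\alpha\in X\rangle$ with $|X|\ge2$ is a \emph{$\Delta$-system with root $r$} if $w_\alpha\cap w_\beta=r$ for all distinct $\alpha,\beta\in X$. A filter $D$ on $\kappa$ has the \emph{$\Delta$-system $\theta$-property} if every sequence of sets of size $<\theta$, indexed by a member of $D^+$, restricts to a $\Delta$-system indexed by a member of $D^+$.
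\end{definition}

We use the $\Delta$-system lemma in this form: if $\nu<\lambda$ are infinite cardinals, $\lambda$ is regular and $|\alpha|^{<\nu}<\lambda$ for all $\alpha<\lambda$, then every $\lambda$-sequence of sets of size $<\nu$ has a subsequence of length $\lambda$ which is a $\Delta$-system.

In a generic extension, $D$ stands for the filter generated by the original $D$. Thus membership in $D^+$ is absolute between the models we consider. A $\kappa$-complete $D$ stays $\kappa$-complete after $\kappa$-c.c.\ forcing, because any family of fewer than $\kappa$ members of the original filter is covered by such a family from the ground model.

The following criterion isolates the last step of Shelah's argument for $Princ(\kappa)\Rightarrow C^s(\kappa)$; compare \cite[Theorem 3.3]{gs}.

\begin{lemma}\label{criterion}
Let $D$ be $\kappa$-complete, let $\mu<\kappa$ and $n<\omega$, and let $\langle b_{\alpha,\xi}:\alpha<\kappa,\xi<\mu\rangle$ be a matrix of subsets of $\omega$. Assume that:
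\begin{enumerate}
\item $Y\in D^+$, $\cC\subseteq P(\omega)$ and $|\cC|<\kappa$,
\item if $0<k<n$, $\alpha_0,\dots,\alpha_{k-1}\in Y$ are distinct and $\bigcap_{j<k}b_{\alpha_j,\xi_j}\in J$, then there are $c_j\in\cC$ with $b_{\alpha_j,\xi_j}\subseteq c_j$ and $\bigcap_{j<k}c_j\in J$.
\end{enumerate}
Then $(\alpha)$ or $(\beta)$ holds for every $T\subseteq\mu^{<n}$.
\end{lemma}

\begin{proof}
For $\xi<\mu$ and $c\in\cC$, put $S(\xi,c)=\{\alpha<\kappa:b_{\alpha,\xi}\subseteq c\}$. Remove from $Y$ all the sets $S(\xi,c)$ which are not in $D^+$. By $\kappa$-completeness, the remainder $S$ is in $D^+$. If $S$ does not witness $(\alpha)$, take $t\in T$ and distinct $\alpha_j\in S$ with $\bigcap_{j<|t|}b_{\alpha_j,t(j)}\in J$, and let $c_j$ be given by $(2)$. The set $S_j=S(t(j),c_j)$ contains the point $\alpha_j$ of $S$, so it was not removed. Hence each $S_j$ is in $D^+$, and these sets witness $(\beta)$.
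\end{proof}

\section{On the question of Juh\'asz and Kunen}

We now state the theorem of Golshani and Shelah.

\begin{theorem}\label{main}
Assume:
\begin{enumerate}
\item $\aleph_0<\theta=\theta^{<\theta}<\kappa=\cf(\kappa)$,
\item $D$ is a $\kappa$-complete filter on $\kappa$, extending the co-bounded filter, with the $\Delta$-system $\theta$-property,
\item $2<n<\omega$.
\end{enumerate}
Then in some cofinality preserving generic extension, for both $J=[\omega]^{<\omega}$ and $J=\{\emptyset\}$ and for every infinite $\mu<\theta$:
\begin{itemize}
\item[$(a)$] $C^D_k(\kappa,\mu,J)$ holds for all $k<n$.
\item[$(b)$] $C^D_n(\kappa,\mu,J)$ fails, even if $D^+$ is replaced by the family of all unbounded subsets of $\kappa$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains Theorem 5.2 and its variant in Remark 5.1 of \cite{gs}, where $n$ is called $n(*)$ and the proof deals with $\aleph_0$ columns. The additional cardinal $\chi$ in that statement is the length of the iteration, and is not needed here. Remark \ref{columns} shows that $\mu=\theta$ cannot be allowed.
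\end{remark}

Fix $\theta,\kappa,D$ and $n$ as in the theorem, and note that $\theta$ is regular. We force with $\PP*\dot\QQ_{\cA}$. The poset $\PP$, introduced in subsection 3.1, adds a set $\cA\subseteq[\kappa]^n$, whose members we call \emph{edges}. The poset $\QQ_\cA$, studied in subsection 3.2, adds the subsets of $\omega$. The theorem is deduced in subsection 3.3.

\subsection{On the forcing notion $\PP$}

Say that $e\in[\kappa]^n$ \emph{crosses} a $\Delta$-system if $e$ is covered by fewer than $n$ of its terms, but by no single term. Let $\langle\bar w^i:i\in I\rangle$, where $I\cap\kappa=\emptyset$, list all $\Delta$-systems $\langle w_\alpha:\alpha\in X\rangle$ with $X\subseteq\kappa$ and $w_\alpha\in[\kappa]^{<\theta}$, each of them $\kappa^+$ times. Together with $\cA$ we add, for each $i\in I$, a subset of $\kappa$ which includes no edge crossing $\bar w^i$.

\begin{definition}
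A condition in $\PP$ is a pair $p=(A^p,Z^p)$ such that:
\begin{enumerate}
\item $A^p\subseteq[\kappa]^n$ and $Z^p\subseteq I\times\kappa$ have size $<\theta$,
\item if $e\in A^p$ and $\{i\}\times e\subseteq Z^p$, then $e$ does not cross $\bar w^i$.
\end{enumerate}
We set $p\le q$ iff $A^p\supseteq A^q$ and $Z^p\supseteq Z^q$.
\end{definition}

Let $\supp(p)$ be the set of all elements of $\kappa\cup I$ which occur in $p$. For a set $u$, let $p\rest u=(A^p\cap[u]^n,\,Z^p\cap(u\times u))$.

\begin{lemma}\label{amalgam}
Let $X\subseteq\kappa$ have size at least $\theta^+$, and let $p_\alpha\in\PP$ for $\alpha\in X$. Then there are $e\in[X]^n$ and $p\in\PP$ such that $e\in A^p$ and $p\le p_\alpha$ for all $\alpha\in e$.
\end{lemma}

\begin{proof}
Put $u_\alpha=\supp(p_\alpha)\cup\{\alpha\}$. As $\theta^{<\theta}=\theta$, we can shrink $X$ to a set of size $\theta^+$ such that:
\begin{itemize}
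\item[(i)] $\langle u_\alpha:\alpha\in X\rangle$ is a $\Delta$-system with root $R$, and $p_\alpha\rest R$ does not depend on $\alpha$,
\item[(ii)] $X$ is disjoint from $R$, and from the root of $\bar w^i$ for every $i\in R\cap I$.
\end{itemize}
By (ii), a point of $X$ lies in at most one term of each $\bar w^i$ with $i\in R\cap I$, and these terms together contain fewer than $\theta$ points. So we can pick $e\in[X]^n$, one point at a time, so that no term of any of these systems contains two points of $e$. Fewer than $n$ such terms cannot cover $e$, and hence $e$ crosses no $\bar w^i$ with $i\in R\cap I$. Let
\[
p=\Big(\{e\}\cup\bigcup_{\alpha\in e}A^{p_\alpha},\ \bigcup_{\alpha\in e}Z^{p_\alpha}\Big).
\]
For $\beta\in e$ we have $e\cap u_\beta=\{\beta\}$, so $p\rest u_\beta=p_\beta$ by (i).

To see that $p$ is a condition, suppose that $f\in A^p$ crosses $\bar w^i$ and $\{i\}\times f\subseteq Z^p$. If $i\in R$, then $f\ne e$, so $f\in A^{p_\beta}$ for some $\beta\in e$. If $i\notin R$, then $i\in u_\beta$ for exactly one $\beta\in e$, so $\{i\}\times f\subseteq Z^{p_\beta}$. In both cases $f\cup\{i\}\subseteq u_\beta$. Thus clause $(2)$ already fails for $p\rest u_\beta=p_\beta$, a contradiction.
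\end{proof}

In particular, $\PP$ is $\theta^+$-c.c. The union of a decreasing sequence of fewer than $\theta$ conditions is a condition, so $\PP$ is also $\theta$-closed. Therefore it preserves cofinalities, adds no sequences of ordinals of length $<\theta$, and preserves $2^{<\theta}=\theta$. Let $G$ be $\PP$-generic over $V$, and let $\cA=\bigcup_{p\in G}A^p$.

\begin{lemma}\label{hypergraph}
The following hold in $V[G]$.
\begin{itemize}
\item[$(a)$] Every unbounded subset of $\kappa$ includes an edge.
\item[$(b)$] For every sequence $\langle w_\alpha:\alpha<\kappa\rangle$ in $[\kappa]^{<\theta}$ there is $Y\in D^+$ such that $\langle w_\alpha:\alpha\in Y\rangle$ is a $\Delta$-system and, whenever $k<n$ and $\alpha_0,\dots,\alpha_{k-1}\in Y$, each edge included in $\bigcup_{j<k}w_{\alpha_j}$ is included in some $w_{\alpha_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $p$ force that $\dot S\subseteq\kappa$ is unbounded. For $\kappa$ many $\alpha$ there is $p_\alpha\le p$ forcing $\alpha\in\dot S$. Lemma \ref{amalgam} gives an extension of $p$ which forces that $\dot S$ includes an edge.

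$(b)$ Let $p$ force that $\langle\dot w_\alpha:\alpha<\kappa\rangle$ is such a sequence. In $V$, choose $p_\alpha\le p$ and $w_\alpha$ with $p_\alpha\Vdash\dot w_\alpha=w_\alpha$. By the $\Delta$-system $\theta$-property, there is $X\in D^+$ such that $\langle w_\alpha:\alpha\in X\rangle$ is a $\Delta$-system. This system is listed $\kappa^+$ times, so it equals $\bar w^i$ for some $i$ which occurs in no $p_\alpha$. For $\alpha\in X$ put
\[
p'_\alpha=\big(A^{p_\alpha},\ Z^{p_\alpha}\cup(\{i\}\times w_\alpha)\big).
\]
This is a condition, since no subset of $w_\alpha$ crosses $\bar w^i$. Let $\dot Y$ name the set $\{\alpha\in X:p'_\alpha\in\dot G\}$.

Some extension of $p$ forces $\dot Y\in D^+$. Otherwise, by the $\theta^+$-c.c.\ and $\kappa$-completeness, there is a single $E\in D$ with $p\Vdash\dot Y\cap E=\emptyset$. This is impossible, as any $\alpha\in X\cap E$ is forced into $\dot Y$ by $p'_\alpha\le p$.

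By density, it remains to see that $p$ forces the last clause of $(b)$ for $\dot Y$. So let $p\in G$, and let an edge $e$ be included in $\bigcup_{j<k}w_{\alpha_j}$, where $k<n$ and $p'_{\alpha_j}\in G$ for all $j$. Some $p'\in G$ has $e\in A^{p'}$ and $\{i\}\times e\subseteq Z^{p'}$. So $e$ does not cross $\bar w^i$, and therefore $e\subseteq w_\gamma$ for some $\gamma\in X$. Either $\gamma$ is one of the $\alpha_j$, or $e$ is included in the root and hence in $w_{\alpha_0}$.
\end{proof}

\subsection{On the forcing notion $\QQ_\cA$}

We work in $V[G]$. Up to notation, the following poset is the one in \cite[subsection 5.3]{gs}.

\begin{definition}
A condition $q$ in $\QQ=\QQ_\cA$ consists of a finite set $F^q\subseteq\kappa$, a number $h^q<\omega$, and sets $a^q_x\subseteq h^q$ for $x\in F^q$. We set $s\le q$ iff:
\begin{enumerate}
\item $F^s\supseteq F^q$, $h^s\ge h^q$, and $a^s_x\cap h^q=a^q_x$ for all $x\in F^q$,
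\item $\bigcap_{x\in e}a^s_x\subseteq h^q$ for every edge $e\subseteq F^q$.
\end{enumerate}
\end{definition}

For $w\subseteq\kappa$, let $\QQ_w=\{q\in\QQ:F^q\subseteq w\}$. Let $q\rest w\in\QQ_w$ be obtained from $q$ by replacing $F^q$ with $F^q\cap w$ and keeping $h^q$. Then $q\le q\rest w$, and $s\le q$ implies $s\rest w\le q\rest w$.

Finitely many conditions with the same $h^q$, which agree on their common coordinates, are all extended by their union. So by the $\Delta$-system lemma, for regular uncountable $\lambda$, every $\lambda$-sequence of conditions has a centered subsequence of length $\lambda$. In particular, $\QQ$ is c.c.c.

Let $H$ be $\QQ$-generic over $V[G]$, and put $a_x=\bigcup\{a^q_x:q\in H,\ x\in F^q\}$ for $x<\kappa$. The next lemma will give the failure of the principle at $n$.

\begin{lemma}\label{negative}
The following hold in $V[G][H]$.
\begin{itemize}
\item[$(a)$] If $u\subseteq\kappa$ and $0<|u|\le n$, then $\bigcap_{x\in u}a_x$ is finite iff $u$ is an edge.
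\item[$(b)$] Every unbounded subset of $\kappa$ includes an edge.
\item[$(c)$] If $S_0,\dots,S_{n-1}\subseteq\kappa$ are unbounded, then there are distinct $x_j\in S_j$ such that $\{x_0,\dots,x_{n-1}\}$ is not an edge.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ The conditions $q$ with $u\subseteq F^q$ are dense. If $u$ is an edge, such a $q$ forces the intersection into $h^q$. If not, then $u$ includes no edge. So for any $l\ge h^q$ we can extend $q$ by raising $h^q$ to $l+1$ and adding $l$ to $a^q_x$ just for $x\in u$. By density, the intersection is infinite.

$(b)$ Let $q$ force that $\dot S\subseteq\kappa$ is unbounded. In $V[G]$ there are an unbounded $X\subseteq\kappa$ and conditions $q_\alpha\le q$, for $\alpha\in X$, with $q_\alpha\Vdash\alpha\in\dot S$. We may assume that they form a centered family. By Lemma \ref{hypergraph}$(a)$, $X$ includes an edge $e$, and a common extension of the $q_\alpha$, $\alpha\in e$, forces $e\subseteq\dot S$.

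$(c)$ Choose points $x^j_\alpha\in S_j$ for $\alpha<\kappa$ and $j<n$, all distinct. By the c.c.c., there is in $V[G]$ a sequence $\langle w_\alpha:\alpha<\kappa\rangle$ of countable subsets of $\kappa$ with $x^j_\alpha\in w_\alpha$ for all $\alpha$ and $j$. Take $Y$ from Lemma \ref{hypergraph}$(b)$, and let $r$ be the root. As $r$ is countable, there are $\alpha\ne\beta$ in $Y$ with $x^0_\alpha,x^1_\beta\notin r$. The set $\{x^0_\alpha,x^1_\beta,\dots,x^{n-1}_\beta\}$ is included in $w_\alpha\cup w_\beta$, but in neither $w_\alpha$ nor $w_\beta$. Since $2<n$, it is not an edge.
\end{proof}

We now find the separating family which gives the principle below $n$.

\begin{lemma}\label{positive}
In $V[G][H]$, let $\langle b_{\alpha,\xi}:\alpha<\kappa,\xi<\mu\rangle$ be a matrix of subsets of $\omega$, where $\mu<\theta$. Then there are $Y\in D^+$ and $\cC\subseteq P(\omega)$, with $|\cC|\le\theta$, such that the following holds. If $0<k<n$, $m<\omega$, $\alpha_0,\dots,\alpha_{k-1}\in Y$ are distinct and $\bigcap_{j<k}b_{\alpha_j,\xi_j}\subseteq m$, then there are $c_j\in\cC$ with $b_{\alpha_j,\xi_j}\subseteq c_j$ and $\bigcap_{j<k}c_j\subseteq m$.
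\end{lemma}

\begin{proof}
In $V[G]$, fix names $\dot b_{\alpha,\xi}$ for the entries. By the c.c.c., choose $w_\alpha\in[\kappa]^{<\theta}$ so that, for all $\xi<\mu$ and $l<\omega$, the set $\QQ_{w_\alpha}$ includes a maximal antichain of $\QQ$ whose members decide ``$l\in\dot b_{\alpha,\xi}$''. Take $Y$ from Lemma \ref{hypergraph}$(b)$, and let $r$ be the root. Let $\cC$ consist of the sets
\[
c(B)=\{l<\omega:(l,v)\in B\text{ for some }v\in H\},
\]
where $B\in V[G]$ and $B\subseteq\omega\times\QQ_r$. Since $|\omega\times\QQ_r|<\theta$ and $2^{<\theta}=\theta$ in $V[G]$, we have $|\cC|\le\theta$.

Let $k,m,\alpha_j,\xi_j$ be as in the statement, and write $w_j=w_{\alpha_j}$ and $\dot b_j=\dot b_{\alpha_j,\xi_j}$. Fix $q\in H$ which forces $\bigcap_{j<k}\dot b_j\subseteq m$. Let $c_j=c(B_j)$, where
\[
B_j=\{(l,s\rest r):s\in\QQ_{w_j},\ s\le q\rest w_j,\ s\Vdash l\in\dot b_j\}.
\]
If $l\in b_{\alpha_j,\xi_j}$, then some $s'\in H\cap\QQ_{w_j}$ forces this. Take $s''\in H$ below $s'$ and $q$. Then $s=s''\rest w_j$ extends $s'$ and $q\rest w_j$, and $s\rest r\in H$, so $l\in c_j$. Thus $b_{\alpha_j,\xi_j}\subseteq c_j$.

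Now let $l\in\bigcap_{j<k}c_j$. For each $j$, choose $s_j\in\QQ_{w_j}$ such that $s_j\le q\rest w_j$, $s_j\rest r\in H$ and $s_j\Vdash l\in\dot b_j$.

\begin{claim}
The conditions $q,s_0,\dots,s_{k-1}$ have a common extension.
\end{claim}

\begin{proof}
Choose $v\in H$ below all the $s_j\rest r$. Note that $h^q\le h^{s_j}\le h^v$. Define $s$ by $F^s=F^q\cup\bigcup_{j<k}F^{s_j}$, $h^s=h^v$ and, for $x\in F^s$,
\[
a^s_x=\begin{cases}
a^v_x&\text{if }x\in r,\\
a^{s_j}_x&\text{if }x\in w_j\setminus r,\\
a^q_x&\text{if }x\notin\bigcup_{j<k}w_j.
\end{cases}
\]
This is well defined, because the sets $w_j\setminus r$ are pairwise disjoint and $F^q\cap w_j\subseteq F^{s_j}$.

First we check $s\le s_j$. Clause $(1)$ of the ordering follows from $v\le s_j\rest r$, and so does clause $(2)$ for edges included in $r$. Any other edge $e\subseteq F^{s_j}$ has a point $x\in w_j\setminus r$, and then $a^s_x=a^{s_j}_x\subseteq h^{s_j}$.

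Next we check $s\le q$. We already know that $s\le q\rest w_j$ for every $j$, and $a^s_x=a^q_x$ outside $\bigcup_{j<k}w_j$. This gives clause $(1)$. Let $e\subseteq F^q$ be an edge. If $e$ has a point $x\notin\bigcup_{j<k}w_j$, then $a^s_x=a^q_x\subseteq h^q$. Otherwise, as $k<n$, the choice of $Y$ gives $j$ with $e\subseteq w_j$, and clause $(2)$ for $e$ follows from $s\le q\rest w_j$.
\end{proof}

The common extension forces $l\in\bigcap_{j<k}\dot b_j\subseteq m$. Hence $l<m$, and the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Both steps preserve cofinalities and are $\kappa$-c.c. So $V[G][H]$ is a cofinality preserving extension of $V$ in which $D$ is $\kappa$-complete. We work in this model.

Clause $(a)$ follows from Lemmas \ref{positive} and \ref{criterion}, where we take $m=0$ in the case $J=\{\emptyset\}$.

For clause $(b)$ it is enough to use $\aleph_0$ columns. Let $b_{\alpha,m}=a_\alpha\setminus m$ for $\alpha<\kappa$ and $m<\omega$, and let $T=\omega^{\le n}$. Every member of $D^+$ is unbounded, so it suffices to refute $(\alpha)$ and $(\beta)$ for unbounded sets.

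If $S\subseteq\kappa$ is unbounded, then it includes an edge $e$ by Lemma \ref{negative}$(b)$. By Lemma \ref{negative}$(a)$, there is $m$ with $\bigcap_{\alpha\in e}b_{\alpha,m}=\emptyset$. So $(\alpha)$ fails for $S$ at $t=\langle m,\dots,m\rangle$.

Suppose that $t$ and unbounded sets $S_0,\dots,S_{|t|-1}$ satisfy $(\beta)$. Then $\bigcap_{j<|t|}a_{\alpha_j}$ is finite for all distinct $\alpha_j\in S_j$. By Lemma \ref{negative}$(a)$, $|t|=n$ and every such set $\{\alpha_0,\dots,\alpha_{n-1}\}$ is an edge. This contradicts Lemma \ref{negative}$(c)$. \qed

\medskip

The answer to the question of Juh\'asz and Kunen follows.

\begin{corollary}
Assume $CH$ and let $2<n<\omega$. Then in some cofinality preserving generic extension, $C^s_{n-1}(\aleph_2)$ and $C_{n-1}(\aleph_2)$ hold, while $C^s_n(\aleph_2)$ and $C_n(\aleph_2)$ fail.
\end{corollary}

\begin{proof}
Let $\theta=\aleph_1$ and $\kappa=\aleph_2$, and let $D$ be generated by the clubs together with the set of ordinals of cofinality $\omega_1$. We recall the standard proof that $D$ has the $\Delta$-system $\aleph_1$-property. Let countable sets $w_\alpha$ be indexed by a member of $D^+$; we may assume $w_\alpha\subseteq\omega_2$. By Fodor's lemma and $CH$, the set $w_\alpha\cap\alpha$ is constant on a stationary set of indices of cofinality $\omega_1$. Intersecting this set with the club of those $\alpha$ such that $w_\beta\subseteq\alpha$ for all indices $\beta<\alpha$, we get a $\Delta$-system.

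Now apply Theorem \ref{main} with $J=\{\emptyset\}$. By the $\aleph_2$-c.c., every club of $\omega_2$ in the extension includes one from $V$. So the members of $D^+$ are stationary, and clause $(a)$ gives both positive statements. Clause $(b)$ gives both negative ones.
\end{proof}

\begin{remark}\label{columns}
Theorem \ref{main} cannot be extended to $\mu=\theta$. Indeed, let $\kappa=\theta^+$, let $D$ be $\kappa$-complete and extend the co-bounded filter, and let $J$ be either of our two ideals. If $2^{\aleph_0}<\kappa$, then $C^D_k(\kappa,\theta,J)$ holds for all $k$, by Lemma \ref{criterion} with $\cC=P(\omega)$.

If $2^{\aleph_0}\ge\kappa$, then already $C^D_2(\kappa,\theta,J)$ fails. Take almost disjoint infinite sets $d_\alpha\subseteq\omega$ for $\alpha<\kappa$. Let $b_{\alpha,0}=\omega\setminus d_\alpha$, and let $\langle b_{\alpha,\xi}:0<\xi<\theta\rangle$ list $\{d_\beta:\beta\le\alpha\}$, possibly with repetitions. Let $T$ be the tree generated by the pairs $\langle0,\xi\rangle$ with $0<\xi<\theta$. Then $(\alpha)$ fails, since for $\beta<\alpha$ the set $b_{\beta,0}$ is disjoint from some $b_{\alpha,\xi}$ with $\xi>0$. Also $(\beta)$ fails, since every $b_{\beta,0}$ is infinite and, given $\alpha$ and $\xi>0$, the set $b_{\beta,0}\cap b_{\alpha,\xi}$ is finite for only one $\beta$.
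\end{remark}

\end{document}
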